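\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[Elementary divisors of K\"ahler differentials]{Elementary divisors of
K\"ahler differentials of finite extensions of valuation rings}
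\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(L|K,v)$ be any finite extension of valued fields, of any rank, and let $p$ be the
characteristic exponent of the residue field. We show that after scalar extension to an
algebraically closed maximal field, $\Omega_{\cO_L|\cO_K}$ is a direct sum of modules
$U_i/b_iU_{\sigma(i)}^p$, where the fractional ideals $U_i$ are attached to steps of prime
degree and $\sigma$ is a permutation. This extends the description that Cutkosky and
Kuhlmann gave for Kummer and Artin-Schreier extensions of prime degree. In positive
characteristic every such direct sum occurs, so the possible isomorphism types are
completely determined. For real valuations we determine them in mixed characteristic too.

For unibranched defectless extensions the decomposition exists over $\cO_L$ itself. In the
presence of defect this can fail: we construct Galois extensions of degree $p^r$ whose
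module of differentials is indecomposable and has $r$ elementary divisors.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to describe the isomorphism type of the module of K\"ahler
differentials $\Omega_{\cO_L|\cO_K}$ of a finite extension $(L|K,v)$ of valued fields, and
to find out which types arise. The valuation may have any rank, and the extension need not
be Galois, separable, simple or defectless. Notation is collected in Section~\ref{sectnot}.

Cutkosky and Kuhlmann \cite[Theorem 1.1]{CK} describe $\Omega_{\cO_L|\cO_K}$ when $L|K$ is
an Artin-Schreier or Kummer extension of prime degree $q$; the defect case comes from their
paper \cite{CKR} with Rzepka. In each case the module is a single quotient $U/bU^q$ of
fractional ideals. Our principal result shows what replaces this in arbitrary degree.

Let $p$ be the characteristic exponent of the residue field $Kv$. Fix an algebraically
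closed maximal valued field $(C,v)$ that contains $(L,v)$, and let $K^h\subseteq L^h$ be
the henselizations inside $C$. Note that $\cO_C$ is faithfully flat over $\cO_L$.

\begin{theorem}\label{Main}
Take a finite extension $(L|K,v)$ of valued fields. Let $s$ be the number of prime factors,
counted with multiplicity, of $[L^h:K^h]/[Lv:Kv]_{\rm sep}$. Then there are fractional
$\cO_C$-ideals $U_1,\ldots,U_s$, elements $b_1,\ldots,b_s\in C$ and a permutation $\sigma$
of $\{1,\ldots,s\}$ such that $b_iU_{\sigma(i)}^p\subseteq U_i$ and
\begin{equation}\label{shape}
\Omega_{\cO_L|\cO_K}\otimes_{\cO_L}\cO_C\>\cong\>
\bigoplus_{i=1}^s U_i/b_iU_{\sigma(i)}^p\>.
\end{equation}
The nonzero summands are unique up to order and isomorphism. The extension is separable if
and only if all $b_i$ are nonzero.
\end{theorem}

We call the nonzero summands the \textbf{elementary divisors} of the extension. The ideals
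$U_i$ are explicit. Section~\ref{sectpfMain} associates with $L|K$ a list of $s$ extensions
$K_1|K_0$ of prime degree. Each of them contributes the ideal generated by $1$, by a prime
ideal of $\cO_{K_1}$, or by the elements $(x-c)^{-1}$ with $c\in K_0$, where $K_1=K_0(x)$.
The three cases correspond to a residue field extension, a value group extension and a
defect. The data $b_i$ and $\sigma$ are obtained by Gaussian elimination. For a normal
extension, the matrix to be reduced is triangular, with differents on its diagonal.

When there is no defect, which is the case treated in \cite{CK}, no scalar extension is
needed.

\begin{theorem}\label{Defless}
If $[L:K]=(vL:vK)[Lv:Kv]$, then
\[
\Omega_{\cO_L|\cO_K}\>\cong\>\bigoplus_{i=1}^s \fp_i/b_i\fp_{\sigma(i)}
\]
as $\cO_L$-modules, where each $\fp_i$ is $\cO_L$ or a nonzero prime ideal of $\cO_L$,
$b_i\in L$, and $\sigma$ is a permutation. The summands can be computed from the
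multiplication table of a valuation basis.
\end{theorem}

One might hope that $\Omega_{\cO_L|\cO_K}$ is always a direct sum of uniserial modules.
This is false already in degree $p^2$.

\begin{theorem}\label{Indec}
For every prime $p$ and every $r\geq 2$ there are unibranched Galois extensions $(L|K,v)$ of
rank $1$ with residue characteristic $p$ and Galois group $(\Z/p\Z)^r$, in equal as well as
in mixed characteristic, such that $\Omega_{\cO_L|\cO_K}$ is an indecomposable
$\cO_L$-module and has $r$ elementary divisors.
\end{theorem}

We turn to the converse of Theorem~\ref{Main}. If the zero summands are removed from the
right hand side of (\ref{shape}), it takes the form
\begin{equation}\label{reduced}
M\>=\>\bigoplus_{j=1}^r I_j/b_jI_{\pi(j)}^{q_j}\>,\qquad q_j=p^{n_j},\quad n_j\geq 1,
\end{equation}
with nonzero summands, a permutation $\pi$, and $n_1+\cdots+n_r\leq s$
(Lemma~\ref{redlemma}).

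\begin{theorem}\label{Conv}
Take an algebraically closed valued field $(Q,v)$ with $\chara Qv=p>0$ and an
$\cO_Q$-module $M$ of the form (\ref{reduced}) with nonzero summands. If $\chara Q=0$,
assume that $p^\rho M=0$ for some rational number $\rho<\min_j n_j$. Then there are valued
fields $Q\subseteq K\subseteq L$ with $vL=vQ$ such that $(L|K,v)$ is unibranched of degree
$q_1\cdots q_r$ and
\[
\Omega_{\cO_L|\cO_K}\>\cong\>M\otimes_{\cO_Q}\cO_L\>.
\]
If $\chara Q=p$ and all $b_j$ are nonzero, then $L|K$ is Galois with elementary abelian
group.
\end{theorem}

An elementary divisor amounts to a pair of final segments of $vC$, up to simultaneous
translation. So we can fix a divisible ordered abelian group $\Gamma$ and ask which lists of
elementary divisors occur with $vC=\Gamma$.

\begin{corollary}\label{Class}
1) In characteristic $p>0$ and for every $\Gamma$, the lists that occur for unibranched
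extensions of degree dividing $p^s$ are exactly those given by the right hand side of
(\ref{shape}). Every list that occurs for a finite separable extension also occurs for an
elementary abelian $p$-extension.
\sn
2) Let $\Gamma=\R$ and let the residue characteristic be $p>0$. In equal as well as in mixed
characteristic, a list $I_1/J_1,\ldots,I_r/J_r$ occurs for a finite separable extension if
and only if $0\ne J_j\subsetneq I_j\ne C$ for all $j$ and there are as many nonprincipal
ideals among the $I_j$ as among the $J_j$.
\end{corollary}

The additional hypothesis of Theorem~\ref{Conv} in mixed characteristic cannot be dropped
(Proposition~\ref{mixed}). We do not determine the possible lists in mixed characteristic
for general $\Gamma$, and we do not classify the indecomposable modules that occur over
$\cO_L$ in the presence of defect.

Let us describe the closest earlier work. Gabber and Ramero \cite[Chapter 6]{GR} study the
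cotangent complex of extensions of valuation rings, and Thatte \cite{Th} treats
Artin-Schreier extensions. Novacoski and Spivakovsky \cite{NS1} show that for pure
extensions $\Omega_{\cO_L|\cO_K}$ is a single quotient of fractional ideals; see also
\cite{No}. In \cite{NS2} they give generators, relations and a filtration with uniserial
quotients for simple extensions with $vL=vK$, under two conditions on key polynomials. For
real valuations, Maex \cite{Ma} builds the cotangent complex from a Mac Lane-Vaqui\'e chain
and computes the different. That some decomposition into uniserial modules exists over
$\cO_C$ follows from the classical theory of modules over maximal valuation rings
\cite{FS}. To our knowledge, the shape (\ref{shape}) and Theorems~\ref{Defless}
to~\ref{Conv} are new. The shape, and the equations used to prove Theorem~\ref{Conv}, are
modelled on Drinfeld's finite group schemes attached to Frobenius-linear maps, whose co-Lie
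complex is the linearized map; see \cite[Section 5]{HS}.

We end the introduction with an example which shows that the permutation is needed.

\begin{example}
Let $v$ be nontrivial, so that $\cM_C$ is nonprincipal and $\cM_C^2=\cM_C$, and take
$0\ne b\in\cM_C$. By Theorem~\ref{Main}, no finite extension has $\cO_C/b\cM_C$ or
$\cM_C/b\cO_C$ as its only elementary divisor. By Theorem~\ref{Conv}, in characteristic $p$
the two of them together form the list of a Galois extension of degree $p^2$.
\end{example}

\section{Preliminaries}

\subsection{Notation}\label{sectnot}
We write $\cO_K$, $\cM_K$, $vK$ and $Kv$ for the valuation ring, maximal ideal, value group
and residue field of $(K,v)$. An extension is \textbf{unibranched} if $v$ is the only
extension of the valuation of the smaller field. For $K\subseteq L\subseteq C$ we set
\[
\tO_{L|K}\>:=\>\Omega_{\cO_L|\cO_K}\otimes_{\cO_L}\cO_C\>.
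\]
The ring $\cO_{K^h}$ is the henselization of $\cO_K$ \cite[Lemma 5.8]{CK}, hence a direct
limit of \'etale $\cO_K$-algebras, and the same holds for $L$. Therefore
$\tO_{L|K}\cong\tO_{L^h|K^h}$.

We use the following standard facts about finite extensions $L|K$ of a henselian field (see
\cite{En}). By Ostrowski's lemma, $[L:K]$ is $(vL:vK)[Lv:Kv]$ times a power of $p$. If $L|K$
is Galois, then its inertia group is solvable and its ramification group is a normal
$p$-subgroup of the Galois group. If $L|K$ is unramified, that is,
$[L:K]=[Lv:Kv]_{\rm sep}$, then $\cO_L$ is \'etale over $\cO_K$. A tame extension consists
of an unramified extension followed by totally ramified extensions of prime degrees
different from $p$.

A \textbf{fractional ideal} of $\cO_K$ is any nonzero $\cO_K$-submodule of $K$, including
$K$ itself. The fractional ideals are totally ordered by inclusion, the homomorphisms
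between them are multiplications by elements of $K$, and $I^n$ is generated by the $n$-th
powers of the elements of $I$. We need two facts about nonzero quotients $I/J$, where $J$
may be zero \cite[Chapter X]{FS}. First, $I/J\cong I'/J'$ if and only if $I'=aI$ and $J'=aJ$
for some $a\in K^\times$. Second, $I/J$ has a local endomorphism ring, so the Krull-Schmidt
theorem holds for finite direct sums of such modules.

\subsection{Convex subgroups and prime ideals}
For a proper convex subgroup $H$ of $vL$, let $\cO_H$ be the valuation ring of the
coarsening with value group $vL/H$, and let $\cM_H=\{a\in L\mid va>H\}$ be its maximal
ideal. The $\cM_H$ are the nonzero prime ideals of $\cO_L$. If $vL/H$ is dense, then
$\cM_H^2=\cM_H$; otherwise $\cM_H$ is a principal $\cO_H$-ideal. In both cases, all powers
of $\cM_H$ are isomorphic.

\begin{lemma}\label{coset}
Assume that $e=(vL:vK)$ is finite, and take $x\in L^\times$ with $vx\notin vK$. Let $H$ be
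the largest convex subgroup of $vL$ disjoint from $vx+vK$. Then the $\cO_L$-ideal
$\fb(x):=(ax\mid a\in K,\ vax>0)$ is a power of $\cM_H$.
\end{lemma}
\begin{proof}
The positive elements of $vx+vK$ are larger than $H$, and this coset is stable under
translation by $eH$. So $\fb(x)$ is an $\cO_H$-ideal contained in $\cM_H$. If $\gamma>H$,
then the convex subgroup generated by $\gamma$ meets $vx+vK$. Translating by a multiple of
$e\gamma$, we find an element of $vx+vK$ between $0$ and $e\gamma$. Hence
$\cM_H^e\subseteq\fb(x)\subseteq\cM_H$. Since $\cM_H$ is idempotent or principal over
$\cO_H$, the assertion follows.
\end{proof}

\subsection{Gaussian elimination}
The next lemma extends the Smith normal form to an arbitrary valuation ring and nonprincipal
ideals. The search for a pivot in its proof is the one called rook pivoting in numerical
linear algebra.

\begin{lemma}\label{Gauss}
Take a homomorphism $\bigoplus_{l=1}^nJ_l\to\bigoplus_{k=1}^mI_k$ between direct sums of
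fractional ideals, with matrix $(a_{kl})$. After composing with automorphisms of source and
target, the matrix has at most one nonzero entry in each row and each column.
\end{lemma}
\begin{proof}
Call a position $(k,l)$ with $a_{kl}\ne0$ a pivot if
\[
\frac{a_{k'l}}{a_{kl}}\,I_k\subseteq I_{k'}\ \text{ for all }k'
\qquad\text{and}\qquad
\frac{a_{kl'}}{a_{kl}}\,J_{l'}\subseteq J_l\ \text{ for all }l'\>.
\]
These inclusions say that the row operations which clear the rest of column $l$ are
automorphisms of the target, and that the column operations which clear the rest of row $k$
are automorphisms of the source. By induction it suffices to show that a nonzero matrix has
a pivot.

Suppose that it has none. Then from every position $(k,l)$ with nonzero entry we can move to
another such position, either vertically to $(k',l)$ with $I_{k'}\subsetneq\lambda I_k$,
where $\lambda=a_{k'l}/a_{kl}$, or horizontally to $(k,l')$ with
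$J_l\subsetneq\mu J_{l'}$, where $\mu=a_{kl'}/a_{kl}$. So there is a cycle of moves,
starting at $(k,l)$ say. Let $\lambda_*$ and $\mu_*$ be the products of the factors
$\lambda$ and $\mu$ along it. Then $\lambda_*\mu_*=1$. If the cycle contains a vertical
move, then $I_k\subsetneq\lambda_*I_k$, so $v\lambda_*<0$; otherwise $\lambda_*=1$. If it
contains a horizontal move, then $J_l\subsetneq\mu_*J_l$, so $v\mu_*<0$; otherwise
$\mu_*=1$. Hence $v(\lambda_*\mu_*)<0$, a contradiction.
\end{proof}

\subsection{Modules over $\cO_C$}
For a finite direct sum $F=\bigoplus U_i$ of fractional $\cO_C$-ideals, set
$F^{(p)}:=\bigoplus U_i^p$. We say that a module $M$ has \textbf{type $F$} if there is an
exact sequence
\[
F^{(p)}\to F\to M\to 0\>.
\]
If $M$ is a torsion module, then comparing ranks shows that the first map is injective.

\begin{lemma}\label{maxlemma}
1) If $G$ is torsion-free and $M$ is a subquotient of some $C^n$, then
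$\operatorname{Ext}^1(G,M)=0$. In particular, every torsion-free module of finite rank is a
direct sum of fractional ideals.
\sn
2) If $M'$ has type $F'$ and there are exact sequences
\[
0\to M'\to P\to F''\to0\quad\text{and}\quad (F'')^{(p)}\to P\to M\to0\>,
\]
then $M$ has type $F'\oplus F''$. In particular, an extension of modules of types $F'$ and
$F''$ has type $F'\oplus F''$.
\sn
3) Take torsion-free modules $G_0\subseteq G$ of finite rank with $G/G_0\cong I/J$, where
$I$ and $J$ are isomorphic fractional ideals. Then $G_0\cong G$.
\end{lemma}
\begin{proof}
1): Since $(C,v)$ is maximal, $C$ is a linearly compact $\cO_C$-module
\cite[Theorem 4]{Ka}, and so is every subquotient of $C^n$. Linearly compact modules are
pure-injective \cite[Proposition 9]{Wa}. As $G$ is flat, every extension of $G$ by $M$ is
pure and hence splits. The last assertion follows by induction on the rank.
\sn
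2): By part 1), $P\cong M'\oplus F''$. Again by part 1), the component $(F'')^{(p)}\to M'$
lifts to $F'$. This presents $M$ as the cokernel of a block triangular map
$(F'\oplus F'')^{(p)}\to F'\oplus F''$. Given an exact sequence $0\to M'\to M\to M''\to0$
with $M''$ of type $F''$, take $P=M\times_{M''}F''$.
\sn
3): The module $G\times_{I/J}I$ is an extension of $G$ by $J$, and also of $I$ by $G_0$.
Both extensions split, so $G\oplus J\cong G_0\oplus I$. Now apply the Krull-Schmidt theorem.
\end{proof}

\section{Extensions of prime degree}

Throughout this section, $(K,v)$ is henselian. For Kummer and Artin-Schreier extensions, the
generators and formulas below are essentially those of \cite[Sections 3 and 4]{CK} and
\cite{CKR}; see also \cite{NS1}. We include proofs because we need them for all extensions
of prime degree, and relative to a smaller base ring.

\subsection{Generation of the valuation ring}
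Take an extension $L|K$ of prime degree $q$. By Ostrowski's lemma, exactly one of the
following three cases holds. In each of them we choose a generator $x$ of $L|K$ and elements
$a_\alpha\in K^\times$, $c_\alpha\in K$, indexed by a totally ordered set so that
$va_\alpha$ decreases.
\sn
{\bf Case (a)}: $[Lv:Kv]=q$. Let $x\in\cO_L$ lift a generator of $Lv|Kv$. There is one
index, with $a_\alpha=1$ and $c_\alpha=0$.
\sn
{\bf Case (b)}: $(vL:vK)=q$. Let $H$ be the largest convex subgroup of $vL$ contained in
$vK$. If $vL/H$ is dense, take any $x\ne 0$ with $vx\notin vK$. Otherwise take $x$ such that
$vx+H$ is the smallest positive element of $vL/H$; then $vx\notin vK$ by the maximality of
$H$. Let $c_\alpha=0$, and let $va_\alpha$ run through all $\gamma\in vK$ with
$\gamma+vx>0$.
\sn
{\bf Case (c)}: the extension is immediate and $q=p$. Take any $x\in L\setminus K$. The set
$\{v(x-c)\mid c\in K\}$ has no largest element. Choose a well ordered family $(c_\alpha)$
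for which $v(x-c_\alpha)$ is strictly increasing and cofinal in this set, and choose
$a_\alpha$ with $va_\alpha=-v(x-c_\alpha)$.
\sn
We set
\[
z_\alpha\>:=\>a_\alpha(x-c_\alpha)\in\cO_L\quad\text{and}\quad
U\>=\>U(L|K)\>:=\>\sum_\alpha a_\alpha\cO_L\>.
\]
For $\alpha\leq\beta$, the elements $a_\alpha/a_\beta$ and $a_\alpha(c_\beta-c_\alpha)$ lie
in $\cO_K$, so $\cO_K[z_\alpha]\subseteq\cO_K[z_\beta]$. In case (a), $U=\cO_L$. In case
(b), Lemma~\ref{coset} and the choice of $x$ give $xU=\fb(x)=\cM_H$. Hence in all three
cases,
\begin{equation}\label{qp}
U^q\>\cong\>U^p\>.
\end{equation}

\begin{proposition}\label{gen}
We have $\cO_L=\bigcup_\alpha\cO_K[z_\alpha]$.
\end{proposition}
\begin{proof}
In cases (a) and (b), the elements $1,x,\ldots,x^{q-1}$ form a valuation basis: the value of
a $K$-linear combination is the least value of its terms. This settles case (a).

In case (b) it remains to treat elements $cx^i\in\cO_L$ with $c\in K^\times$ and $0<i<q$.
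It suffices to find $a\in K$ with $vax>0$ and $iva\leq vc$. If $vL/H$ is dense, such an $a$
exists because $cx^i\in\cM_H=\fb(x)^i$. Otherwise $vc+H\geq0$, because $vK$ contains none of
the values $-jvx$ with $0<j<q$. Then we can take $a=1$ if $vc\geq0$, and $a=c$ if $vc<0$.

In case (c), $(c_\alpha)$ is a pseudo Cauchy sequence without a limit in $K$. For every
$h\in K[X]$ of degree less than $p$, the value $vh(c_\alpha)$ is ultimately constant.
Otherwise, by \cite[Theorem 3]{Ka}, a counterexample of least degree would generate an
immediate extension of degree strictly between $1$ and $p$, contradicting Ostrowski's lemma.
Apply this to the coefficients in the Taylor expansion
$h(x)=\sum_ih_i(c_\alpha)(x-c_\alpha)^i$. As $v(x-c_\alpha)$ is strictly increasing, the
nonzero terms ultimately have distinct values. So if $h(x)\in\cO_L$, then all terms lie in
$\cO_L$ for large $\alpha$. Since $vz_\alpha=0$, this gives $h(x)\in\cO_K[z_\alpha]$.
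\end{proof}

\subsection{Two exact sequences}
We keep the above notation and let $g$ be the minimal polynomial of $x$ over $K$.

\begin{proposition}\label{twoseq}
For every subring $A$ of $\cO_K$ there are exact sequences of $\cO_L$-modules
\[
0\to\Omega_{\cO_K|A}\otimes_{\cO_K}\cO_L\to P\to U\to0\quad\text{and}\quad
U^q\to P\to\Omega_{\cO_L|A}\to0\>,
\]
and the composite $U^q\to P\to U$ is multiplication by $g'(x)$. In particular,
$\Omega_{\cO_L|\cO_K}\cong U/g'(x)U^q$.
\end{proposition}
\begin{proof}
Set $Z_\alpha=a_\alpha(X-c_\alpha)$. The polynomial rings $R_\alpha=\cO_K[Z_\alpha]$ form a
chain in $K[X]$; let $R$ be their union. As a polynomial in $Z_\alpha$, $a_\alpha^qg$ is the
minimal polynomial of the integral element $z_\alpha$. Hence
$\cO_K[z_\alpha]=R_\alpha/(a_\alpha^qg)$. We have the exact sequence
\[
0\to\Omega_{\cO_K|A}\otimes R_\alpha\to\Omega_{R_\alpha|A}\to R_\alpha\,dZ_\alpha\to0\>,
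\]
which splits, and the conormal sequence of $R_\alpha\to\cO_K[z_\alpha]$ over $A$. Tensor
both with $\cO_L$, pass to the direct limit using Proposition~\ref{gen}, and set
$P=\Omega_{R|A}\otimes_R\cO_L$. Relative to $\cO_K$ we have
$dZ_\alpha=(a_\alpha/a_\beta)dZ_\beta$, so $dZ_\alpha\mapsto a_\alpha$ identifies the limit
of the modules $\cO_L\,dZ_\alpha$ with $U$. Likewise, $a_\alpha^qg\mapsto a_\alpha^q$
identifies the limit of the conormal modules with $U^q$. The image of $d(a_\alpha^qg)$ in
$U$ is $a_\alpha^qg'(x)$.
\end{proof}

Suppose that we are in case (b) with $q\ne p$. The terms of $g'(x)$ have distinct values,
and the leading term has the least one. So $vg'(x)=(q-1)vx$, and as in
\cite[Theorem 4.8]{CK},
\begin{equation}\label{tame}
\Omega_{\cO_L|\cO_K}\>\cong\>\cM_H/\cM_H^q\>.
\end{equation}

The second part of the next corollary is known; see \cite[Theorem 6.3.32]{GR} and
\cite[Theorem 5.2]{CK}.

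\begin{corollary}\label{tower}
Take finite extensions $K_0\subseteq K\subseteq L$ of henselian fields in $C$.
\sn
1) If $[L:K]$ is prime and $\tO_{K|K_0}$ has type $F$, then $\tO_{L|K_0}$ has type
$F\oplus U(L|K)\cO_C$.
\sn
2) If $L|K$ is separable, then the sequence
$0\to\tO_{K|K_0}\to\tO_{L|K_0}\to\tO_{L|K}\to0$ is exact.
\end{corollary}
\begin{proof}
Part 1) follows from Proposition~\ref{twoseq}, equation (\ref{qp}) and part 2) of
Lemma~\ref{maxlemma}. In part 2) only injectivity needs proof, so we may enlarge $L$ to a
Galois extension of $K$. Then $L|K$ consists of an unramified extension and separable
extensions of prime degree. For an unramified extension the map is bijective. For one of
prime degree $g'(x)\ne0$, so the image of $U^q$ in $P$ meets the kernel of $P\to U$
trivially. Hence the map is injective.
\end{proof}

\section{K\"ahler differentials of finite extensions}

\subsection{Descent along tame extensions}
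A separable extension need not be a tower of extensions of prime degree, but it becomes one
after a tame base change. Such a base change can alter the module of differentials. We show
that the type can nevertheless be carried back.

\begin{proposition}\label{descent}
Let $K$ be henselian and $L|K$ separable of degree a power of $p$. Take a finite extension
$K_1|K$ that is unramified, or totally ramified of prime degree $\ell\ne p$, and set
$L_1=LK_1$. If $\tO_{L_1|K_1}$ has type $F$, then so does $\tO_{L|K}$.
\end{proposition}
\begin{proof}
If $K_1|K$ is unramified, then so is $L_1|L$, and
$\tO_{L_1|K_1}\cong\tO_{L_1|K}\cong\tO_{L|K}$. Assume now that $K_1|K$ is totally ramified
of degree $\ell$. Since $vL/vK$ is a $p$-group, $L_1|L$ is totally ramified of degree
$\ell$, we have $vL\cap vK_1=vK$, and $vL_1/vK_1$ is a $p$-group. It follows that a convex
subgroup of $vL_1$ lies in $vL$ if and only if its intersection with $vK_1$ lies in $vK$.

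Let $H$ and $H'$ be the convex subgroups attached to $K_1|K$ and $L_1|L$ in case (b). By
what we have just seen, $H'$ is the convex hull of $H$, and $vK_1/H$ has finite index in
$vL_1/H'$. Write $\fp=\cM_H\subset\cO_{K_1}$ and $\fP=\cM_{H'}\subset\cO_{L_1}$. Choose
$x\in K_1$ as in case (b) for $K_1|K$.

Suppose first that $vL_1/H'$ is dense or has $vx+H'$ as its smallest positive element. Then
$x$ is also an admissible choice for $L_1|L$, and $\fp\cO_{L_1}=\fP$. So in
Proposition~\ref{gen} for $L_1|L$ it suffices to use elements $a_\alpha\in K$. This gives
$\cO_{L_1}=\cO_L\otimes_{\cO_K}\cO_{K_1}$, whence $\tO_{L_1|K_1}\cong\tO_{L|K}$.

In the remaining case, $\fp\cO_{L_1}=\fP^m$ with $m\geq2$. Set $D=\tO_{L_1|K}$,
$T=\tO_{K_1|K}$ and $T'=\tO_{L_1|L}$. Corollary~\ref{tower} gives exact sequences
\[
0\to T\to D\to\tO_{L_1|K_1}\to0\quad\text{and}\quad 0\to\tO_{L|K}\to D\to T'\to0\>.
\]
By (\ref{tame}), each of $T$ and $T'$ is a quotient of two isomorphic fractional ideals, and
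$T$ is annihilated by a power of $\fP$. Further, $T$ is generated by the differentials of
the elements $a_\alpha x\in\fP^2$, so $T\subseteq\fP D$ by the Leibniz rule.

By part 1) of Lemma~\ref{maxlemma}, the surjection $F\to D/T$ lifts to a map
$\psi:F\to D$. Its cokernel $Y$ is generated by the image of $T$. So $Y=\fP Y$, and $Y$ is
annihilated by a power of $\fP$. Hence $Y=0$, that is, $\psi$ is surjective. Set
\[
N=\psi^{-1}(T)\>,\qquad N_0=\ker\psi\>,\qquad F_0=\psi^{-1}(\tO_{L|K})\>.
\]
As $D/T$ is a torsion module, $N\cong F^{(p)}$. We have $N/N_0\cong T$ and
$F/F_0\cong T'$, so part 3) of Lemma~\ref{maxlemma} gives $N_0\cong F^{(p)}$ and
$F_0\cong F$. Thus $\tO_{L|K}\cong F_0/N_0$ has type $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}\label{sectpfMain}
We may assume that $K$ is henselian. Let $L_{\rm s}|K$ be the maximal separable subextension
of $L|K$, and let $K'$ be the ramification field of its Galois hull. Set
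$L_{\rm t}=L_{\rm s}\cap K'$, and let $L_{\rm u}|K$ be the maximal unramified subextension.
Each of
\[
L_{\rm t}|L_{\rm u}\>,\qquad L_{\rm s}K'|K'\>,\qquad L|L_{\rm s}
\]
is a tower of extensions of prime degree. Indeed, the first is tame and totally ramified,
the second lies in a Galois extension whose group is a $p$-group, and the third is purely
inseparable. Since $[L_{\rm u}:K]=[Lv:Kv]_{\rm sep}$ and
$[L_{\rm s}K':K']=[L_{\rm s}:L_{\rm t}]$, there are $s$ steps in total. Let
$U_1,\ldots,U_s$ be the $\cO_C$-modules generated by the ideals $U$ of these steps. Let
$F_1$, $F_2$, $F_3$ be the direct sums of those that belong to the three towers.

By part 1) of Corollary~\ref{tower}, $\tO_{L_{\rm t}|K}$ has type $F_1$ and
$\tO_{L_{\rm s}K'|K'}$ has type $F_2$. The extension $K'|L_{\rm t}$ is tame, and for each
intermediate field $K''$ the degree of $L_{\rm s}K''|K''$ is a power of $p$. So repeated
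use of Proposition~\ref{descent} shows that $\tO_{L_{\rm s}|L_{\rm t}}$ has type $F_2$. By
part 2) of Corollary~\ref{tower} and part 2) of Lemma~\ref{maxlemma}, $\tO_{L_{\rm s}|K}$
has type $F_1\oplus F_2$. Part 1) of Corollary~\ref{tower} then shows that $\tO_{L|K}$ has
type $F_1\oplus F_2\oplus F_3$.

Thus $\tO_{L|K}$ is the cokernel of a map $\bigoplus U_i^p\to\bigoplus U_i$, and
Lemma~\ref{Gauss} yields (\ref{shape}). Uniqueness follows from the Krull-Schmidt theorem.
Finally, all $b_i$ are nonzero if and only if $\tO_{L|K}$ is a torsion module. This holds if
and only if $\Omega_{L|K}=0$, that is, if and only if $L|K$ is separable. \qed

\begin{remark}
If $L|L_{\rm u}$ is itself a tower of extensions of prime degrees $\ell_i$, for example if
$L|K$ is normal, then no descent is needed. In this case the proofs show that $\tO_{L|K}$ is
the cokernel of a triangular map $\bigoplus U_i^{\ell_i}\to\bigoplus U_i$ whose diagonal
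entries are the differents $g_i'(x_i)$ of the chosen generators.
\end{remark}

\begin{lemma}\label{redlemma}
The right hand side of (\ref{shape}) can be written in the form (\ref{reduced}), with nonzero
summands and $n_1+\cdots+n_r\leq s$.
\end{lemma}
\begin{proof}
Let $S$ be the set of indices of the nonzero summands. For $j\in S$, let $n_j\geq1$ be
minimal with $\pi(j):=\sigma^{n_j}(j)\in S$. Then $\pi$ permutes $S$, and $\sum n_j\leq s$.
For $i\notin S$ we have $U_i=b_iU_{\sigma(i)}^p$. Substituting these equations shows that
$U_{\sigma(j)}^p\cong U_{\pi(j)}^{q_j}$.
\end{proof}

\subsection{Proof of Theorem~\ref{Defless}}
Let $\mathcal P$ consist of $\cO_L$ and its nonzero prime ideals. A product of two members of
$\mathcal P$ is isomorphic to the smaller one. We claim that two members which become
isomorphic over $\cO_C$ are already isomorphic. For $I\in\mathcal P$, the group
$\{va\mid a\in L^\times,\ aI=I\}$ depends only on the isomorphism class of $I\cO_C$. It is
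$H$ for $I=\cM_H$ and trivial for $I=\cO_L$. Moreover, $\cM_L\cO_C$ is principal only if
$\cM_L$ is. This proves the claim.

By hypothesis, $L|K$ has a valuation basis $w_1,\ldots,w_n$. Thus
$\cO_L=\bigoplus_k\fa_kw_k$, where $\fa_k=\{a\in K\mid vaw_k\geq0\}$. The ideal
$\fa_kw_k\cO_L$ is $\cO_L$ or $\fb(w_k)$. So by Lemma~\ref{coset}, $\fa_k\cO_L$ is
isomorphic to a member of $\mathcal P$. Write $w_iw_j=\sum_k\gamma_{ijk}w_k$ with
$\gamma_{ijk}\in K$. The module $\Omega_{\cO_L|\cO_K}$ is the quotient of
$\cO_L\otimes_{\cO_K}\cO_L$ by the Leibniz relations, and these are $\cO_K$-bilinear. Hence
\[
\Omega_{\cO_L|\cO_K}\>\cong\>\Big(\bigoplus_k\fa_k\cO_L\,e_k\Big)\Big/
\sum_{i,j}\fa_i\fa_j\cO_L\Big(\sum_k\gamma_{ijk}e_k-w_ie_j-w_je_i\Big)\>,
\]
where $ae_k$ corresponds to $d(aw_k)$. Lemma~\ref{Gauss} turns this into a direct sum of
nonzero modules $\fp_j/J_j$, $1\leq j\leq r$, with $\fp_j\in\mathcal P$ and each $J_j$ zero
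or isomorphic to a member of $\mathcal P$.

These summands remain nonzero over $\cO_C$. By Theorem~\ref{Main} and Lemma~\ref{redlemma},
$r\leq s$, and there is a permutation $\pi$ such that each $J_j\cO_C$ is zero or isomorphic
to a power of $\fp_{\pi(j)}\cO_C$, hence to $\fp_{\pi(j)}\cO_C$ itself. By our claim,
$J_j=b_j\fp_{\pi(j)}$ for some $b_j\in L$. We add $s-r$ summands $\cO_L/\cO_L$ to obtain
the stated form. \qed

\section{Proof of Theorems~\ref{Indec} and~\ref{Conv}}

In this section, $(Q,v)$ is algebraically closed and $\chara Qv=p>0$.

\subsection{A generic construction}
A family $t$ in a valued extension of a field $E$ is \textbf{generic over $E$} if its
members have value $0$ and their residues are algebraically independent over $Ev$. Then
$vE(t)=vE$, and $\cO_{E(t)}$ is a localization of the polynomial ring $\cO_E[t]$. So
$\Omega_{\cO_{E(t)}|\cO_E}$ is free with basis $dt$.

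Identify $Q^r$ with the space of linear forms in $X_1,\ldots,X_r$. Suppose that an
$\cO_Q$-module $F\subseteq Q^r$ is given as the union of a directed family of free
submodules $F_\alpha$ of rank $r$, with smallest member $F_0$. Fix a basis
$f_{\alpha,1},\ldots,f_{\alpha,r}$ of each $F_\alpha$. For every $\alpha$ take a new
$r$-tuple $z_\alpha$ of indeterminates. Let $L$ be the field generated over $Q$ by all
$z_\alpha$, with the valuation for which the family of all $f_{\alpha,j}(z_\alpha)$ is
generic over $Q$. Then $vL=vQ$. We set
\[
x\>:=\>z_0\>,\qquad c_\alpha\>:=\>x-z_\alpha\>,\qquad E\>:=\>Q(c_\alpha\mid\alpha)\>,
\]
so that $L=E(x)$. Take a permutation $\pi$, powers $q_j>1$ of $p$ and elements $b_j\in Q$,
and set
\[
\phi_j(X)\>:=\>X_{\pi(j)}^{q_j}+b_jX_j\>,\qquad y\>:=\>\phi(x)\>,\qquad K\>:=\>E(y)\>.
\]

\begin{proposition}\label{generic}
Assume that for every $\alpha$ there are linear forms $h_{\alpha,1},\ldots,h_{\alpha,r}$
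over $Q$ such that
\begin{equation}\label{cong}
h_{\alpha,j}\big(y-\phi(c_\alpha)\big)\>\equiv\>f_{\alpha,\pi(j)}(z_\alpha)^{q_j}
\pmod{\cM_L}\>.
\end{equation}
Then $(L|K,v)$ is unibranched of degree $q_1\cdots q_r$, and
$\Omega_{\cO_L|\cO_K}\cong G/N$, where $G$ and $N$ are the following submodules of
$\Omega_{L|E}=\bigoplus_jL\,dx_j$:
\[
G\>=\>\sum_{f\in F}\cO_Lf(dx)\>\cong\>F\otimes_{\cO_Q}\cO_L\>,\qquad
N\>=\>\sum_{\alpha,j}\cO_Lh_{\alpha,j}(dy)\>.
\]
If $\chara Q=p$ and all $b_j$ are nonzero, then $L|K$ is Galois with elementary abelian
group.
\end{proposition}
\begin{proof}
Take a finite set $\Sigma$ of indices that contains $0$ and has a largest element $\beta$.
Set
\[
E_\Sigma=Q(c_\alpha\mid\alpha\in\Sigma)=Q(z_\alpha-z_\beta\mid\alpha\in\Sigma)\>,\quad
K_\Sigma=E_\Sigma(y)\>,\quad L_\Sigma=E_\Sigma(x)\>.
\]
For $\alpha\in\Sigma$, each $f_{\alpha,j}$ is an $\cO_Q$-linear combination of the
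$f_{\beta,i}$. Hence the elements $f_{\alpha,j}(z_\alpha-z_\beta)$ with
$\alpha\in\Sigma\setminus\{\beta\}$, together with the $f_{\beta,j}(z_\beta)$, arise from a
generic family by a unipotent substitution over $\cO_Q$. So they are generic over $Q$, and
the $f_{\beta,j}(z_\beta)$ are generic over $E_\Sigma$. The latter generate $L_\Sigma$ over
$E_\Sigma$. By (\ref{cong}), the elements $h_{\beta,j}(y-\phi(c_\beta))$ are generic over
$E_\Sigma$ too. In particular the $h_{\beta,j}$ are linearly independent, so these elements
generate $K_\Sigma$. The exact sequence of differentials for
$\cO_{E_\Sigma}\subset\cO_{K_\Sigma}\subset\cO_{L_\Sigma}$ now gives
\[
\Omega_{\cO_{L_\Sigma}|\cO_{K_\Sigma}}\>\cong\>
\Big(\bigoplus_j\cO_{L_\Sigma}f_{\beta,j}(dx)\Big)\Big/
\sum_j\cO_{L_\Sigma}h_{\beta,j}(dy)\>.
\]
The direct limit over $\Sigma$ is $G/N$.

The leading terms of the $\phi_j$ are powers of distinct variables, so $Q[X]$ is free of
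rank $q_1\cdots q_r$ over $Q[\phi]$. As $x$ is algebraically independent over $E$, this is
the degree of $L|K$ and of each $L_\Sigma|K_\Sigma$. By (\ref{cong}), it is also the residue
degree of $L_\Sigma|K_\Sigma$. So all $L_\Sigma|K_\Sigma$ are unibranched, and hence so is
$L|K$.

If $\chara Q=p$ and all $b_j$ are nonzero, then $\phi$ is additive with nonzero constant
Jacobian determinant. So its kernel in $Q^r$ has $q_1\cdots q_r$ elements. The translations
of $x$ by these elements are $K$-automorphisms of $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{Conv} and Corollary~\ref{Class}}
Write $J_j=b_jI_{\pi(j)}^{q_j}\subsetneq I_j$. If $\chara Q=0$, choose a root $\eps$ of $p$
such that
\begin{equation}\label{eps}
q_jv\eps<vp\quad\text{and}\quad q_jv\eps\leq(n_j-\rho)vp\qquad\text{for all }j\>.
\end{equation}
Since $p^\rho I_j\subseteq J_j\subsetneq I_j$, we then have $\eps I_j\ne I_j$ and
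$\eps J_j\ne J_j$; in particular $b_j\ne0$.

Choose $a_j^0\in I_j\setminus J_j$, with $a_j^0\notin\eps I_j$ if $\chara Q=0$. We apply the
construction to $F=\bigoplus I_jX_j$, with the given $\pi$, $q_j$ and $b_j$. The $F_\alpha$
are the modules $\bigoplus\cO_Qa_jX_j$ with $a_j\in I_j$ and $va_j\leq va_j^0$. We take
$f_{\alpha,j}=a_jX_j$ and $h_{\alpha,j}=a_{\pi(j)}^{q_j}X_j$. Note that $vx_j=-va_j^0$, so
in characteristic $0$,
\begin{equation}\label{small}
x_jI_j\>\subseteq\>\eps^{-1}\cO_L\>.
\end{equation}

Let us check (\ref{cong}). With $k=\pi(j)$ and $z=z_\alpha$, its left hand side is
\[
(a_kx_k)^{q_j}-(a_kx_k-a_kz_k)^{q_j}+b_ja_k^{q_j}z_j\>.
\]
The last term lies in $\cM_L$, since $b_ja_k^{q_j}\in J_j$, $a_j\notin J_j$ and
$va_jz_j=0$. In characteristic $p$, the rest equals $(a_kz_k)^{q_j}$. In characteristic $0$,
(\ref{small}) shows that it is congruent to $(a_kz_k)^{q_j}$ modulo $p\eps^{-q_j}\cO_L$,
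which is contained in $\cM_L$ by (\ref{eps}).

So Proposition~\ref{generic} applies, with $G=\bigoplus I_j\cO_L\,dx_j$ and
\[
N\>=\>\sum_jI_{\pi(j)}^{q_j}\cO_L\big(b_j\,dx_j+q_jx_{\pi(j)}^{q_j-1}dx_{\pi(j)}\big)\>.
\]
It remains to show that $N$ equals $N_0:=\bigoplus J_j\cO_L\,dx_j$. This is clear in
characteristic $p$. In characteristic $0$, (\ref{small}) and (\ref{eps}) give, for
$k=\pi(j)$,
\[
q_jx_k^{q_j-1}I_k^{q_j}\>\subseteq\>q_j\eps^{1-q_j}I_k\cO_L\>\subseteq\>
\eps p^\rho I_k\cO_L\>\subseteq\>\eps J_k\cO_L\>.
\]
Hence $N=(1-\theta)N_0$ for an endomorphism $\theta$ of $N_0$ that maps the $j$-th summand
into $\eps$ times the $\pi(j)$-th summand. Let $n$ be the order of $\pi$. Then $\theta^n$
acts on each summand as a scalar, and this scalar lies in $\cM_L$ because
$\eps J_j\ne J_j$. So $1-\theta^n$ is bijective, and therefore so is $1-\theta$. Thus
$N=N_0$, and Theorem~\ref{Conv} is proved.

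Part 1) of Corollary~\ref{Class} follows from Theorem~\ref{Main}, Lemma~\ref{redlemma} and
Theorem~\ref{Conv}, applied to a field $Q$ with $vQ=\Gamma$. For part 2), note that when
$\Gamma=\R$, every fractional ideal other than $C$ is isomorphic to $\cO_C$ or $\cM_C$, and
hence to all of its powers. For a separable extension, all $b_j$ in (\ref{reduced}) are
nonzero. So no $I_j$ equals $C$, since otherwise some summand would vanish, and
$J_j\cong I_{\pi(j)}$ for all $j$. This proves that the conditions are necessary.
Conversely, if they hold, then the direct sum can be written in the form (\ref{reduced})
with arbitrarily large $n_j$, and it is annihilated by a power of $p$. So
Theorem~\ref{Conv} applies. The extension it provides is separable because its module of
differentials is a torsion module. \qed

\subsection{Proof of Theorem~\ref{Indec}}
We use the classical idea of obtaining indecomposable modules as pure submodules of an
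immediate extension; see \cite[Chapter XV]{FS}.

Let $Q$ be the completed algebraic closure of $\Q_p$ or of $\mathbb F_p((t))$. It is not
maximal, so it has a proper immediate extension $\widetilde Q$, necessarily of infinite
degree. Take a $Q$-subspace $W\subset\widetilde Q$ of dimension $r$, and set
$F=W\cap\cO_{\widetilde Q}$. Choose $0\ne\eps\in\cM_Q$, with $\eps^{p+1}=p$ if
$\chara Q=0$.

As $Q$ is complete, all norms on $W$ are equivalent. So the values of the determinants of
the bases of $W$ contained in $F$ are bounded below. Choose such a basis $X_1,\ldots,X_r$
whose determinant has value within $v\eps$ of the infimum, and let $F_0$ be its
$\cO_Q$-span. By Cramer's rule,
\[
F_0\>\subseteq\>F\>\subseteq\>\eps^{-1}F_0\>.
\]
We apply the construction with the $F_\alpha$ ranging over all finitely generated modules
between $F_0$ and $F$, and with $f_{0,j}=X_j$. Then the $x_j$ are units and all entries of
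the $z_\alpha$ lie in $\cO_L$. We take $\phi_j=X_j^p$ in characteristic $0$, and
$\phi_j=X_j^p-\eps^{p+1}X_j$ in characteristic $p$. If
$f_{\alpha,j}=\sum_k\lambda_kX_k$, we set $h_{\alpha,j}=\sum_k\lambda_k^pX_k$. We have
$y_k-\phi_k(c_\alpha)\equiv z_{\alpha,k}^p$ modulo $\eps^{p+1}\cO_L$ and
$\lambda_k\in\eps^{-1}\cO_Q$, so (\ref{cong}) holds, even modulo $\eps\cO_L$.

By Proposition~\ref{generic}, $(L|K,v)$ is unibranched of degree $p^r$, and
$\Omega:=\Omega_{\cO_L|\cO_K}\cong G/N$. The extension is Galois with group $(\Z/p\Z)^r$; in
characteristic $0$ it is a Kummer extension. Each $dy_j$ is a unit multiple of
$\eps^{p+1}dx_j$, which gives
\begin{equation}\label{between}
\eps^{p+2}G\>\subseteq\>N\>\subseteq\>\eps G\>.
\end{equation}
In particular, $\Omega/\eps\Omega\cong G/\eps G$. By part 1) of Lemma~\ref{maxlemma},
$G\otimes\cO_C$ is a direct sum of $r$ fractional ideals, and $\eps$ does not act
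surjectively on any of them because $G$ is bounded. So there are at least $r$ elementary
divisors, and by Theorem~\ref{Main} there are exactly $r$.

To prove that $\Omega$ is indecomposable, we use two properties of
$G\cong F\otimes_{\cO_Q}\cO_L$:
\sn
(i) $G/\cM_LG$ has dimension $1$ over $Lv$;
\sn
(ii) every element of $G$ has the form $cw$ with $c\in\cO_L$ and $w\in G\setminus\cM_LG$.
\sn
Since $\widetilde Q|Q$ is immediate, every element of $F$ is an $\cO_Q$-multiple of an
element of $F$ of value $0$, and $F/\cM_QF\cong Qv$. This gives (i). Up to a unit, a nonzero
element of $G$ is a polynomial in the generic generators of $L|Q$ with coefficients in $F$.
Divide it by an element of $\cO_Q$ whose value is the least value of a coefficient. The
result has nonzero image in $(F/\cM_QF)\otimes_{Qv}Lv$, which proves (ii).

Suppose that $\Omega=M_1\oplus M_2$. By (i), we may assume that $M_2=\cM_LM_2$. Take
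$m\in M_2$ and represent it by $cw$ as in (ii). Let $m'$ be the projection of $w+N$ to
$M_2$. Then $m=cm'$, and $m'$ is represented by some $w'\in\cM_LG$. By (\ref{between}),
$c(w-w')\in N\subseteq\eps G$. Since $G$ is torsion-free and $w-w'\notin\cM_LG$, it follows
that $c\in\eps\cO_L$. Thus $M_2=\eps M_2$, and (\ref{between}) gives
$M_2=\eps^{p+2}M_2=0$. \qed

\subsection{A restriction in mixed characteristic}
The module $I/bI^p$ below has the shape (\ref{shape}) and is annihilated by a power of $p$
for every $b\ne 0$ of sufficiently large value. The proposition shows that in mixed
characteristic it does not occur when $vb$ is large.

\begin{proposition}\label{mixed}
Assume that $\chara C=0$, $\chara Cv=p>0$ and $vC=\Q$. Let $I=\{a\in C\mid va>\gamma\}$ with
$\gamma$ irrational. If $L|K$ is a finite extension in $C$ with $\tO_{L|K}\cong I/bI^p$,
then $p\,\tO_{L|K}=0$.
\end{proposition}
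\begin{proof}
We may assume that $K$ is henselian and $\tO_{L|K}\ne0$. If $vK$ were discrete, then every
$U_i$ in Theorem~\ref{Main} would be principal or equal to $C$. So $vK$ is dense, and by
(\ref{tame}), tame extensions of $K$ and of $L$ have zero differentials. Let $\zeta_p$ be a
primitive $p$-th root of unity and $K'$ the ramification field of the Galois hull of
$L(\zeta_p)|K$. By Corollary~\ref{tower}, $\tO_{L|K}\cong\tO_{LK'|K'}$.

Now $LK'|K'$ is a tower of Kummer extensions of degree $p$. Omitting the steps with zero
differentials, we obtain from Corollary~\ref{tower} and Proposition~\ref{twoseq} a chain
$I=I_0\supsetneq\cdots\supsetneq I_n=bI^p$ with $I_{k+1}\cong I_k^p$. Hence
$(p^n-p)\gamma\in\Q$, so $n=1$. The one remaining step has $U\cO_C\cong I$, so it belongs to
case (c). There we may take $x$ to be a Kummer generator. Then $x^{-1}\in U$, and
$g'(x)U^p=px^{p-1}U^p\supseteq pU$.
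\end{proof}

\end{document}
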